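\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\DD}{\mathcal D}
\newcommand{\JJ}{\mathcal J}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Products of derivatives and superadditive interval functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a function is a product of $n\ge2$ nonnegative derivatives if and only if its $n$-th root is the derivative of a superadditive interval function. This characterizes the products of $n$ derivatives among all functions without zeros. Subadditive interval functions characterize the sums of squares of derivatives in the same way, and two squares always suffice. We also show that the products of two derivatives, unlike the derivatives themselves, do not form a coanalytic class.
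\end{abstract}

\maketitle

\section{Introduction}

A function $f\colon[0,1]\to\RR$ is a \emph{derivative} if there is a function $F$ such that $F'(x)=f(x)$ at every point. Derivatives are closed under sums and uniform limits, but not under products. It is a classical problem to describe the functions that are products of two, or of $n$, derivatives; see Bruckner, Ma\v r\'ik and Weil \cite{BMW92} for a survey of the subject.

Every such product is of Baire class one. Preiss \cite{Preiss} proved that every Baire one function has the form $fg+h$ for derivatives $f,g,h$. The summand $h$ cannot be omitted, and the known factorization theorems concern special classes. A Baire one function that vanishes almost everywhere is a product of two derivatives \cite{BMW85}. Ma\v r\'ik \cite{Marik} treated characteristic functions, and Maliszewski \cite{Mal} studied factors that are continuous almost everywhere. The work closest to ours is that of Ma\v r\'ik and Weil on products of powers of nonnegative derivatives \cite{MW83} and on sums of powers of derivatives \cite{MW91}. We know of no earlier characterization of the products, even among the functions with values in $[1,4]$.

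An \emph{interval function} $\Phi$ assigns a real number to each nondegenerate closed interval in $[0,1]$. It is \emph{superadditive} if $\Phi[a,c]\ge\Phi[a,b]+\Phi[b,c]$ for $a<b<c$, and \emph{subadditive} if the reverse inequality holds. We say that $\psi\colon[0,1]\to\RR$ is the \emph{derivative of} $\Phi$ if for every $x\in[0,1]$,
\begin{equation}\label{eq:der}
\Phi[a,b]=\psi(x)(b-a)+o(|a-x|+|b-x|)\qquad\text{as }a,b\to x.
\end{equation}
Note that $x$ need not lie in $[a,b]$. For an additive function $\Phi[a,b]=F(b)-F(a)$, condition \eqref{eq:der} says that $F'=\psi$. Interval functions were used by Gleyzal \cite{Gleyzal} to characterize the Baire one functions, and by Neugebauer \cite{Neu} to characterize the derivatives.

\subsection{Products of derivatives}
Our first result solves the problem for nonnegative factors, with arbitrary exponents as in \cite{MW83}.

\begin{theorem}\label{thm:prod}
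Let $n\ge2$, let $\beta_1,\dots,\beta_n>0$ have sum $\beta$, and let $\varphi\colon[0,1]\to[0,\infty)$. The following are equivalent.
\begin{itemize}
\item[(i)] $\varphi=f_1^{\beta_1}\cdots f_n^{\beta_n}$ for nonnegative derivatives $f_1,\dots,f_n$.
\item[(ii)] $\varphi^{1/\beta}$ is the derivative of a superadditive interval function.
\end{itemize}
If these conditions hold and $\varphi$ is bounded, then the $f_i$ can be chosen bounded.
\end{theorem}

A derivative without zeros has constant sign. So for functions without zeros, no hypothesis on the factors is needed.

\begin{cor}\label{cor:nozero}
A function $\varphi$ without zeros is a product of $n\ge2$ derivatives if and only if it has constant sign and $|\varphi|^{1/n}$ is the derivative of a superadditive interval function.
\end{cor}

Condition (ii) depends only on $\beta$. Hence a geometric mean of any number of nonnegative derivatives is a geometric mean of two. In Proposition~\ref{prop:gauge} we restate (ii) in terms of Riemann sums.

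\subsection{Sums of squares of derivatives}
Reversing the inequality leads to the speeds of everywhere differentiable curves.

\begin{theorem}\label{thm:squares}
The following are equivalent for $\psi\colon[0,1]\to[0,\infty)$.
\begin{itemize}
\item[(i)] $\psi^2=f^2+g^2$ for derivatives $f$ and $g$.
\item[(ii)] $\psi=\|\gamma'\|$ for an everywhere differentiable curve $\gamma$ in a normed space.
\item[(iii)] $\psi$ is the derivative of a subadditive interval function.
\end{itemize}
In particular, every finite sum of squares of derivatives is a sum of two squares of derivatives.
\end{theorem}

We do not assume that $\psi$ is integrable. If $\Phi[a,b]$ is the distance from $\gamma(a)$ to $\gamma(b)$ for a curve $\gamma$ in a metric space, then \eqref{eq:der} is metric differentiability in the sense of Kirchheim \cite{Kirch}. So an everywhere metrically differentiable curve has, at every point, the same speed as some differentiable plane curve. A probabilistic relative of Theorem~\ref{thm:squares} is Gilat's theorem \cite{Gilat} that every nonnegative submartingale is distributed as the absolute value of a martingale.

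\subsection{The complexity of being a product}
Our criterion asks for the existence of an auxiliary function. One might prefer a condition that can be tested at each point, or on each perfect set. We show that there is none, whether or not the factors may change sign.

To make this precise, represent a Baire one function by a sequence in the Polish space $C[0,1]^\NN$ that converges to it pointwise. The convergent sequences form a coanalytic set, and so do the sequences that converge to a derivative; see Dougherty and Kechris \cite{DK}. Any Borel condition that is required to hold for all points, all intervals, or all closed sets also defines a coanalytic set.

\begin{theorem}\label{thm:complex}
Let $\mathcal P$ be a class of functions that contains all products of two positive derivatives, and contains only products of finitely many derivatives. Then the set of sequences in $C[0,1]^\NN$ that converge pointwise to a member of $\mathcal P$ is not coanalytic.
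\end{theorem}

For functions with zeros, and factors that may change sign, this negative result is all that we prove. We do not give a criterion in that case.

\section{Preliminaries}

We use the basic properties of derivatives and approximately continuous functions from \cite{Bruckner}. In particular, a bounded approximately continuous function is a derivative, and a measurable function is approximately continuous almost everywhere. A vector-valued function is called a derivative if its coordinates are derivatives.

\subsection{Cutoff functions}
Let $\psi\ge0$ and $E\subseteq(0,1)$ be measurable. A \emph{cutoff for} $E$ is an approximately continuous $\theta\colon[0,1]\to[0,1]$ that vanishes outside a compact set $K\subseteq E$, where $\psi$ is bounded on $K$ and approximately continuous at each point of $K$.

\begin{fact}\label{fact:cut}
Some sequence of cutoffs for $E$ converges to $1_E$ in measure. If $\theta$ is a cutoff and $G\colon[0,\infty)\times[0,1]\to\RR^n$ is continuous with $G(\cdot,0)=0$, then $G(\psi,\theta)$ is a bounded derivative.
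\end{fact}

\begin{proof}
We can choose $K$ as above with $|E\setminus K|$ arbitrarily small. Let $H\subseteq K$ be an $F_\sigma$ set of full measure in $K$ that consists of density points of $K$. A lemma of Zahorski \cite{Zah} states that for an $F_\sigma$ set $H$ that has density $1$ at each of its points, some approximately continuous $g\colon[0,1]\to[0,1]$ is positive exactly on $H$. Take $\theta=\min(1,Ng)$ for large $N$. The function $G(\psi,\theta)$ is bounded, is approximately continuous at the points of $K$, and vanishes on the open complement of $K$.
\end{proof}

\subsection{Interval functions}\label{ss:int}
Let $\Phi$ have derivative $\psi\ge0$. Then $\psi$ is a pointwise limit of step functions, and hence measurable.

If $\Phi$ is superadditive, then $\Phi\ge0$. Otherwise, repeated bisection would give nested intervals $I$ on which $\Phi(I)/|I|$ is negative and nonincreasing, contrary to \eqref{eq:der}. Fatou's lemma, applied to subdivisions into equal parts, now gives
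\begin{equation}\label{eq:fatou}
\int_I\psi\le\Phi(I)\qquad\text{for superadditive }\Phi.
\end{equation}
If $\Phi$ is subadditive, then so is $\max(\Phi,0)$, and it has the same derivative. Thus we may assume $\Phi\ge0$ in both cases.

\begin{fact}\label{fact:usc}
Every upper semicontinuous $\psi\colon[0,1]\to[0,\infty)$ is the derivative of a superadditive interval function.
\end{fact}

\begin{proof}
Let $\Phi(I)=|I|\sup\{\psi(t):\dist(t,I)\le|I|^{1/2}\}$. The supremum is bounded and increases with $I$, so $\Phi$ is superadditive. For intervals with $\dist(x,I)\le|I|^{1/2}$, the estimate \eqref{eq:der} follows from semicontinuity. For the other intervals it holds because $|I|<\dist(x,I)^2$.
\end{proof}

\subsection{Dyadic intervals}
Let $\DD$ be the set of closed dyadic intervals in $[0,1]$, and let $J^-,J^+$ be the halves of $J\in\DD$. For a sequence in $\DD$ we write $J\to x$ if $|J|\to0$ and $\dist(x,J)/|J|$ stays bounded. A statement about limits as $J\to x$ refers to every such sequence. Given $\Phi$, let
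\[
Y(J)=\frac{\Phi(J)}{|J|},\qquad d(J)=|\Phi(J)-\Phi(J^-)-\Phi(J^+)|.
\]
We call $d(J)$ the \emph{defect} of $J$. By \eqref{eq:der}, $Y(J)\to\psi(x)$ as $J\to x$.

\section{Correcting the defects of an interval function}\label{s:tools}

In this section $\Phi\ge0$ is superadditive or subadditive and has derivative $\psi$. The letters $I,J,S$ denote members of $\DD$.

We will make $\Phi$ additive by adding to $\psi$, for each $J$, a perturbation whose integral accounts for the defect of $J$. The perturbations have disjoint supports, so that a nonlinear constraint on the values can be met by each of them separately. Perturbations on disjoint sets are a familiar device in this area; compare \cite{Preiss,BMW85}. The difficulty is to obtain a derivative at every point, although the numbers $d(J)/|J|$ need not be summable along a nested sequence. We begin by showing that most of the defect is small in a uniform sense.

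\begin{lemma}\label{lem:defect}
For each $k\ge1$ there is $\JJ_k\subseteq\DD$ such that
\begin{itemize}
\item[(a)] for each $x$, only finitely many $J\in\JJ_k$ satisfy $\dist(x,J)\le k|J|$;
\item[(b)] $D_k(I):=\sum_{J\subseteq I,\ J\notin\JJ_k}d(J)\le4^{-k}|I|$ for each $I$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta=4^{-k}/2$. Say that $J$ is \emph{near} $x$ if $\dist(x,J)\le k|J|$. This property passes from $J$ to the dyadic intervals containing it. For $m\ge0$, let $Q_m$ be the set of $x$ such that any two values of $Y$ on
\[
\{J:|J|\le2^{-m},\ \dist(x,J)<(2k+2)|J|\}
\]
differ by at most $\eta$. The sets $Q_m$ are closed, increase with $m$, and cover $[0,1]$. Let $m(J)$ be the least $m$ such that $J$ is near a point of $Q_m$. Then $J\subseteq I$ implies $m(J)\ge m(I)$.

Call $S$ a \emph{root} if $S=[0,1]$ or $m(S)$ exceeds the value of $m$ at the parent of $S$. Let $\mathcal B(S)$ consist of the $J$ for which $S$ is the smallest root containing $J$. Note that $m$ is constant on $\mathcal B(S)$.

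Only finitely many roots are near a given $x$. Indeed, let $m_0$ be least with $x\in Q_{m_0}$. Since the earlier sets $Q_m$ are closed, $m(J)=m_0$ for all sufficiently short $J$ near $x$. If $S$ is near $x$ and short enough, this applies to both $S$ and its parent.

Next we show that
\begin{equation}\label{eq:band}
\sum_{J\in\mathcal B(S),\ J\subseteq I}d(J)\le\eta|I|
\qquad\text{if }I\in\mathcal B(S)\text{ and }|I|\le2^{-m(S)}.
\end{equation}
Fix a large $N$, and bisect all members of $\mathcal B(S)$ inside $I$ of length at least $2^{-N}$. This partitions $I$ into intervals $P$, each of them a half of some $J\in\mathcal B(S)$. Choose $x\in Q_{m(S)}$ such that $J$ is near $x$. Then $I$ is near $x$ and $\dist(x,P)\le(2k+1)|P|$, so $|Y(P)-Y(I)|\le\eta$. The differences $\Phi(J)-\Phi(J^-)-\Phi(J^+)$ all have the same sign. Hence the defects of the bisected intervals add up to $|\Phi(I)-\sum_P\Phi(P)|\le\eta|I|$. Letting $N\to\infty$ gives \eqref{eq:band}.

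In particular, $d$ is summable on each $\mathcal B(S)$. For each root $S$, put into $\JJ_k$ a finite part of $\mathcal B(S)$ that includes all members longer than $2^{-m(S)}$, and such that the remaining members have total defect at most $\eta|S|^2$. If $J\in\mathcal B(S)$ is near $x$, then so is $S$. This proves (a).

For (b), let $I\in\mathcal B(S_0)$. The members of $\mathcal B(S_0)$ contribute at most $\eta|I|$ to $D_k(I)$, by \eqref{eq:band} applied to the maximal contributing intervals. Every other $J\subseteq I$ belongs to $\mathcal B(S)$ for a root $S\subsetneq I$. These contribute at most $\eta\sum_{S\subsetneq I}|S|^2\le\eta|I|$.
\end{proof}

We may assume that $\JJ_k$ contains all intervals of length at least $2^{-k}$. Then $N(J)=\#\{k:J\notin\JJ_k\}$ is finite, and $N(J)\to\infty$ as $J\to x$, for every $x$. Put
\[
D(I)=\sum_kD_k(I)=\sum_{J\subseteq I}N(J)d(J)\le|I|/3.
\]
The ratios $D(I)/|I|$ form a nonnegative dyadic supermartingale. Its expectations are the tails of a convergent series. Hence
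\begin{equation}\label{eq:Dnull}
D(I)/|I|\to0\quad\text{as $I\ni x$ shrinks to $x$, for almost every }x.
\end{equation}

The next lemma provides the disjoint supports. It is a variant of the fact that Carleson families are sparse \cite{LN}, adapted to weights that need not be integrable. The extreme point argument comes from Lindenstrauss's proof of Lyapunov's theorem \cite{Lind}.

\begin{lemma}\label{lem:alloc}
Let $L\colon\DD\to[0,\infty)$ satisfy $e(J):=L(J^-)+L(J^+)-L(J)\ge0$ for all $J$. Suppose that $L(I)/|I|$ is bounded along each nested sequence, and tends to $p(x)$ as $I\ni x$ shrinks to $x$, for almost every $x$. For each $J$ let $w(J)=0$ or $0<w(J)<e(J)$. Then there are pairwise disjoint measurable sets $E_J\subseteq\operatorname{int}J$ such that $\int_{E_J}p=w(J)$ and
\begin{equation}\label{eq:alloc}
\sum_{J\supsetneq I}\int_{E_J\cap I}p\le L(I)\qquad\text{for all }I.
\end{equation}
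\end{lemma}

\begin{proof}
We choose the sets in order of decreasing length of $J$. The inductive hypothesis at $J$ is that
\[
\Lambda(I):=L(I)-\sum_{J'\supsetneq J}\int_{E_{J'}\cap I}p\ge0\qquad\text{for all }I\subseteq J.
\]
Its case $I=J$ is \eqref{eq:alloc}. Let $q$ be $0$ on the sets $E_{J'}$ with $J'\supsetneq J$, and equal to $p$ elsewhere. Then $\Lambda(I)/|I|\to q$ almost everywhere on $J$. It suffices to find $E_J\subseteq\{q>0\}\cap\operatorname{int}J$ such that $\int_{E_J}q=w(J)$ and $\int_{E_J\cap I}q\le\Lambda(I)$ for all $I\subsetneq J$. We may assume $w(J)>0$.

Put $\mu(J^\pm)=\Lambda(J^\pm)$. Since $\Lambda(I)\le\Lambda(I^-)+\Lambda(I^+)$, we can go on dividing $\mu(I)$ between the halves of $I$ so that $0\le\mu\le\Lambda$ below $J$. This defines a finite measure on the branches of the dyadic tree. Its singular part is carried by the branches on which $\mu(I)/|I|$ is unbounded, and there are none. So $\mu$ has a density $u_0\le q$, and $\int u_0=\Lambda(J)+e(J)>w(J)$. Choose $M$ so that $A=J\cap\{q\le M\}$ satisfies $\int_Au_0>w(J)$. The set
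\[
\Bigl\{u\in L^\infty(J):0\le u\le q1_A,\ \int u=w(J),\ \int_Iu\le\Lambda(I)\text{ for all }I\subsetneq J\Bigr\}
\]
is convex and weak$^*$ compact, and contains a multiple of $u_01_A$. Let $u$ be an extreme point.

Suppose that $\{0<u<q\}$ has positive measure. At almost every point of this set, $(\Lambda(I)-\int_Iu)/|I|$ has a positive limit. So there are $\delta>0$, an interval $I_0\subsetneq J$, and a set $B\subseteq I_0$ of positive measure, free of dyadic rationals, such that $\delta\le u\le q-\delta$ on $B$ and
\[
\Lambda(I)-\int_Iu\ge\delta|I|\qquad\text{for all $I\subseteq I_0$ that meet }B.
\]
Let $h$ have integral $0$, absolute value $\delta$ on $B$, and value $0$ elsewhere. Then both $u+h$ and $u-h$ belong to our convex set, a contradiction. Hence $u=q1_{E_J}$ almost everywhere, for a set $E_J$ as required.
\end{proof}

We now add up the perturbations. Fix $v\in\RR^n$ and a norm $|\cdot|$ on $\RR^n$. Suppose that $b_J\colon[0,1]\to\RR^n$ are bounded derivatives that vanish outside pairwise disjoint compact sets $K_J\subseteq\operatorname{int}J$, and that
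\begin{equation}\label{eq:mass}
\int b_J=\bigl(\Phi(J)-\Phi(J^-)-\Phi(J^+)\bigr)v.
\end{equation}
Define
\[
F(I)=\Phi(I)v+\sum_{J\supsetneq I}\int_Ib_J,\qquad
R_\delta(I)=\sum_{J\supsetneq I,\ |J|\le\delta}\int_I|b_J|.
\]
By \eqref{eq:mass}, $F(I)=F(I^-)+F(I^+)$. So $F$ extends additively to all intervals with dyadic rational endpoints.

Let $a$ be the left endpoint of $I$, and let $y>a$ be a dyadic rational in $I$. Let $I_1,\dots,I_r$ be the maximal dyadic intervals in $[a,y]$, and let $\mathcal C=\{J\subseteq I:y\in\operatorname{int}J\}$. Then $\sum_{J\in\mathcal C}|J|\le2|I|$, and
\begin{equation}\label{eq:partial}
F[a,y]=\sum_j\Phi(I_j)v+\sum_{J\in\mathcal C}\int_a^yb_J+\sum_{J\supsetneq I}\int_a^yb_J.
\end{equation}

\begin{lemma}\label{lem:sum}
In this situation, suppose that
\begin{itemize}
\item[(A)] $\lim_{\delta\to0}\limsup R_\delta(I)/|I|=0$ for every $x$ and every sequence $I\to x$;
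\item[(B)] for some constant $C$, $|F[a,y]|\le C(|I|+\Phi(I))+R_1(I)$ for all $I$ and $y$ as above.
\end{itemize}
Then $f=\psi v+\sum_Jb_J$ is a derivative.
\end{lemma}

\begin{proof}
Fix $x$. It lies in at most one of the compact sets, say $K_{J_0}$; if there is none, read $b_{J_0}$ as $0$. Consider a sequence $I\to x$ and a small $\delta>0$. Eventually $I$ misses all $K_J$ with $|J|>\delta$ and $J\ne J_0$, and lies strictly inside $J_0$ if $J_0$ exists. Since $b_{J_0}$ is a bounded derivative, its mean on $I$ tends to $b_{J_0}(x)$. So (A) gives
\[
F(I)/|I|\to f(x),\qquad\limsup R_1(I)/|I|\le\sup|b_{J_0}|.
\]
Write $F(y)=F[0,y]$, with $F(0)=0$. By (B), there is a constant $C_x$, independent of the sequence, such that the oscillation of $F$ on $I$ is eventually at most $C_x|I|$. In particular, $F$ extends continuously to $[0,1]$.

Fix $M\ge2$, let $y\to x$, and put $h=|y-x|$. Cover the segment between $x$ and $y$ by dyadic intervals of a common length in $(h/2M,h/M]$. They satisfy $\dist(x,I)\le2M|I|$, so the preceding estimates hold for them uniformly. All but at most two of them lie inside the segment. Therefore
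\[
|F(y)-F(x)-f(x)(y-x)|\le o(h)+2(C_x+|f(x)|)h/M.
\]
Since $M$ was arbitrary, $F'(x)=f(x)$.
\end{proof}

\section{Characterizing products of nonnegative derivatives}

Let $n\ge2$, and let $\alpha_1,\dots,\alpha_n>0$ have sum $1$. We use the maximum norm on $\RR^n$. The following lemma raises the integrals of all the factors without changing their geometric mean.

\begin{lemma}\label{lem:bump1}
There is a nondecreasing $\omega\colon(0,\infty)\to(0,\infty)$ with $\omega(0+)=0$ that has the following property. Let $\psi\ge0$ be integrable, $p=1+\psi$, $E\subseteq(0,1)$, $w=\int_Ep>0$, and $d>0$. Then there is a bounded derivative $b=(b_1,\dots,b_n)$, vanishing outside a compact subset of $E$, such that
\[
\psi+b_i\ge0,\qquad\prod_i(\psi+b_i)^{\alpha_i}=\psi,\qquad\int b_i=d,\qquad|b|\le\omega(d/w)\,p.
\]
\end{lemma}

\begin{proof}
Let $\gamma_j=\alpha_j/(1-\alpha_j)$ and $g_j(z)=1-(1+z)^{-\gamma_j}$. By strict concavity, $g_j(z)/z$ decreases strictly from its limit $\gamma_j$ at $0$. So
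\[
\kappa(z)=\min_j\Bigl(1-\frac{g_j(z)}{\gamma_jz}\Bigr)
\]
is positive, continuous and increasing for $z>0$. Define $T>0$ by
\[
T\kappa(T)=\frac{2(n-1)}{\min_i(1-\alpha_i)}\cdot\frac dw.
\]
Write $\kappa=\kappa(T)$, and put $\omega(d/w)=T\max(1,\gamma_1,\dots,\gamma_n)$.

Partition $E$ into sets $E_j$ with $P_j:=\int_{E_j}p=(1-\alpha_j)w/(n-1)$. Then $\sum_{j\ne i}\gamma_jP_j=P_i$. Choose cutoffs $\theta_j$ for $E_j$ with $\int\theta_jp\ge(1-\kappa/2)P_j$. Let $\lambda_j(u,s)=u\,g_j(s/u)$ for $u>0$, and $\lambda_j(0,s)=0$. This function is continuous on $[0,\infty)^2$. For $t\in[0,T]^n$ put
\[
b_i=t_i\theta_ip-\sum_{j\ne i}\lambda_j(\psi,t_j\theta_jp).
\]
By Fact~\ref{fact:cut}, $b$ is a bounded derivative. At a point of $E_j$, write $s=t_j\theta_jp$. The $j$-th factor $\psi+b_j$ equals $\psi+s$. All the other factors equal $\psi\cdot(\psi/(\psi+s))^{\gamma_j}$, or $0$ if $\psi=0$. So the first two requirements hold.

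Where $\psi>0$ we have $Tp/\psi\ge T$. Hence, at every point,
\[
0\le\lambda_j(\psi,t_j\theta_jp)\le(1-\kappa)\gamma_jTp\,1_{E_j}.
\]
This gives the bound on $|b|$. If $t_i=0$, then $\int b_i\le0<d$. If $t_i=T$, then
\[
\int b_i\ge(1-\kappa/2)TP_i-(1-\kappa)TP_i=\kappa TP_i/2\ge d.
\]
The integrals depend continuously on $t$. By the Poincar\'e--Miranda theorem, there is $t$ for which they all equal $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
Let $\alpha_i=\beta_i/\beta$ and $\psi=\varphi^{1/\beta}$.

\smallskip\noindent
(i)$\Rightarrow$(ii): Let $F_i'=f_i$ and $\Phi[a,b]=\prod_i(F_i(b)-F_i(a))^{\alpha_i}$. By H\"older's inequality, $\Phi$ is superadditive. With $r=|a-x|+|b-x|$ we have
\[
\frac{F_i(b)-F_i(a)}r=f_i(x)\frac{b-a}r+o(1).
\]
The weighted geometric mean is homogeneous of degree one, and uniformly continuous on bounded subsets of $[0,\infty)^n$. This yields \eqref{eq:der}.

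\smallskip\noindent
(ii)$\Rightarrow$(i): Let $\Phi$ be superadditive with derivative $\psi$. By \eqref{eq:fatou}, $p=1+\psi$ is integrable. For $I\in\DD$ let
\[
L(I)=\int_Ip-D(I)-|I|^2/2.
\]
Then $0\le L(I)\le|I|+\Phi(I)$ and $e(J)=N(J)d(J)+|J|^2/4$. By \eqref{eq:Dnull}, Lemma~\ref{lem:alloc} applies with $w(J)=e(J)/2$, and yields disjoint sets $E_J$.

If $d(J)=0$, let $b_J=0$ and $\varepsilon_J=0$. Otherwise obtain $b_J$ from Lemma~\ref{lem:bump1} applied to $E_J$ and $d(J)$, and let $\varepsilon_J=\omega(d(J)/w(J))$. Then \eqref{eq:mass} holds for $v=(1,\dots,1)$, and $|b_J|\le\varepsilon_Jp1_{E_J}$. Since $N(J)\to\infty$, we have $\varepsilon_J\to0$ as $J\to x$, for every $x$.

To verify (A), suppose that $\dist(x,I)\le M|I|$. The same inequality holds for all $J\supseteq I$. Since the $E_J$ are disjoint,
\[
R_\delta(I)\le\bigl(|I|+\Phi(I)\bigr)\sup\{\varepsilon_J:|J|\le\delta,\ \dist(x,J)\le M|J|\},
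\]
and the supremum tends to $0$ with $\delta$.

To verify (B), note that each coordinate of $b_J$ is at least $-\psi1_{E_J}$ and has integral $d(J)$. So $|\int_a^yb_J|\le d(J)+\int_{E_J}\psi$. Each of the sums $\sum_j\Phi(I_j)$, $\sum_{J\subseteq I}d(J)$ and $\sum_{J\subseteq I}\int_{E_J}\psi$ is at most $\Phi(I)$. By \eqref{eq:partial}, (B) holds with $C=3$.

By Lemma~\ref{lem:sum}, $f=\psi v+\sum_Jb_J$ is a derivative. At each point at most one $b_J$ is nonzero. Hence $f_i\ge0$ and $\prod_if_i^{\alpha_i}=\psi$ everywhere.

Finally, suppose that $\psi\le B$, where $B>0$. Replace $\Phi(I)$ by $\min(\Phi(I),B|I|)$, which is superadditive and has the same derivative. In the definition of $L$, replace $|I|^2/2$ by $(2B)^{-1}\sum_{J\subseteq I}d(J)$. This term is at most $|I|/2$, and the proof of \eqref{eq:Dnull} applies to it. Now $d(J)\le4Bw(J)$ for all $J$. So $|b_J|\le\omega(4B)(1+B)$, and $f$ is bounded.
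\end{proof}

The interval function can be replaced by a gauge. Write $r(x,[a,b])=|a-x|+|b-x|$.

\begin{prop}\label{prop:gauge}
A function $\psi\ge0$ is the derivative of a superadditive interval function if and only if there are numbers $\delta(x,\varepsilon)>0$, for $x\in[0,1]$ and $\varepsilon>0$, such that
\[
\sum_{j=1}^k\psi(x_j)|I_j|\le\psi(x_0)|I_0|+\sum_{j=0}^k\varepsilon_j\,r(x_j,I_j)
\]
whenever $I_1,\dots,I_k$ are nonoverlapping subintervals of an interval $I_0$, and $r(x_j,I_j)<\delta(x_j,\varepsilon_j)$ for $0\le j\le k$.
\end{prop}

\begin{proof}
$\Rightarrow$: Combine \eqref{eq:der} with $\sum_{j\ge1}\Phi(I_j)\le\Phi(I_0)$.

\smallskip\noindent
$\Leftarrow$: By compactness there is $\ell>0$ such that each interval $I$ of length at most $2\ell$ satisfies $r(x,I)<\delta(x,1)$ for some $x$. Let $\Phi(I)$ be the supremum of
\[
\sum_{j=1}^k\bigl(\psi(x_j)|I_j|-\varepsilon_jr(x_j,I_j)\bigr)
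\]
over all $k\ge0$ and all nonoverlapping $I_j\subseteq I$ with $|I_j|\le\ell$ and $r(x_j,I_j)<\delta(x_j,\varepsilon_j)$. The $I_j$ can be distributed among a fixed finite family of intervals of length at most $2\ell$, so $\Phi$ is finite. It is clearly superadditive. If $|I|\le\ell$ and $r(x,I)<\delta(x,\varepsilon)$, then $\Phi(I)$ differs from $\psi(x)|I|$ by at most $\varepsilon r(x,I)$.
\end{proof}

\section{Characterizing sums of squares of derivatives}

We identify the plane with $\mathbb C$. This time the perturbations rotate $\psi$, which lowers its integral and preserves its modulus.

\begin{lemma}\label{lem:bump2}
Let $\psi\ge0$ and $E\subseteq(0,1)$ be measurable, with $0<w=\int_E\psi<\infty$. Let $0<d<2w$ and $d\ne w$. Then there is a bounded complex derivative $b$, vanishing outside a compact subset of $E$, such that
\[
|\psi+b|=\psi,\qquad\int b=-d,\qquad|b|\le5\sqrt{d/w}\,\psi.
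\]
\end{lemma}

\begin{proof}
Let $\tau\in(0,\pi)$ satisfy $\cos\tau=1-d/w$. Then $\tau\ne\pi/2$ and $2\tau\le5\sqrt{d/w}$. The map $\Gamma(s,t)=\frac w2(e^{is}+e^{-it}-2)$ sends $(\tau,\tau)$ to $-d$, and its Jacobian there is nonzero. So $\Gamma$ has degree $\pm1$ with respect to $-d$ on a small disc $U\subseteq(0,2\tau)^2$ centered at $(\tau,\tau)$.

Split $E$ into sets $E_1,E_2$ on which $\psi$ has integral $w/2$. For cutoffs $\theta_1,\theta_2$ for these sets, put
\[
b=\psi(e^{is\theta_1}-1)+\psi(e^{-it\theta_2}-1).
\]
By Fact~\ref{fact:cut}, $b$ is a bounded derivative, and the cutoffs can be chosen so that $(s,t)\mapsto\int b$ is uniformly as close to $\Gamma$ on $\overline U$ as we wish. This continuous map then takes the value $-d$ in $U$. Clearly $|\psi+b|=\psi$ and $|b|\le2\tau\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:squares}]
(i)$\Rightarrow$(ii) is immediate. For (ii)$\Rightarrow$(iii), let $\Phi[a,b]=\|\gamma(b)-\gamma(a)\|$.

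\smallskip\noindent
(iii)$\Rightarrow$(i): Let $\Phi\ge0$ be subadditive with derivative $\psi$. Let $c_k=2^{-k}/3$, and for $I\in\DD$ put
\[
L(I)=\tfrac23\Phi(I)+\sum_{k\ge1}\max\bigl(c_k\Phi(I)-D_k(I),0\bigr).
\]
Each term is subadditive under bisection, and $0\le\Phi(I)-L(I)\le D(I)\le|I|/3$. Therefore
\[
e(J)\ge\tfrac23d(J),\qquad|e(J)-d(J)|\le|J|/3.
\]
If $J\notin\JJ_k$ and $c_kY(J)\ge4^{-k}$, then the $k$-th maximum equals $c_k\Phi(J)-D_k(J)$ at $J$, so it contributes at least $d(J)$ to $e(J)$. Suppose that $\psi(x)>0$ and $J\to x$. For each sufficiently large $k$, both conditions eventually hold. So, reading $0/0$ as $0$,
\begin{equation}\label{eq:ratio}
d(J)/e(J)\to0\quad\text{as }J\to x,\quad\text{whenever }\psi(x)>0.
\end{equation}

Let $w(J)=0$ if $e(J)=0$. Otherwise choose $w(J)\ne d(J)$ in $(\frac34e(J),e(J))$ with $e(J)-w(J)\le|J|/3$; then $d(J)<2w(J)$. By \eqref{eq:Dnull}, Lemma~\ref{lem:alloc} applies with $p=\psi$, and yields sets $E_J$.

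If $d(J)=0$, let $b_J=0$. Otherwise cut $E_J$, at finitely many points, into consecutive pieces on which $\psi$ has equal integrals of size at most $|J|$. Apply Lemma~\ref{lem:bump2} to each piece with an equal share of $d(J)$, and let $b_J$ be the sum of the resulting functions. Then \eqref{eq:mass} holds for $v=1$. Moreover $|b_J|\le\varepsilon_J\psi1_{E_J}$, where $\varepsilon_J=\min\bigl(2,5\sqrt{d(J)/w(J)}\bigr)$.

We verify (A). If $\dist(x,I)\le M|I|$, then \eqref{eq:alloc} and $L\le\Phi$ give
\[
R_\delta(I)\le\Phi(I)\sup\{\varepsilon_J:|J|\le\delta,\ \dist(x,J)\le M|J|\}.
\]
If $\psi(x)>0$, the supremum tends to $0$ with $\delta$ by \eqref{eq:ratio}. If $\psi(x)=0$, we use that it is at most $2$, while $\Phi(I)/|I|\to0$.

We verify (B). Let $g_J=b_J+\psi1_{E_J}$, so that $|g_J|=\psi1_{E_J}$. For every $y$,
\begin{equation}\label{eq:chop}
\Bigl|\int_0^yg_J\Bigr|\le|w(J)-d(J)|+|J|\le2|J|.
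\end{equation}
Indeed, each piece to the left of $y$ contributes its share of $w(J)-d(J)$, and the piece cut by $y$ contributes at most $|J|$. If $d(J)=0$, the integral is at most $w(J)$. Next let
\[
W(I)=L(I)-\sum_{J\supsetneq I}\int_{E_J\cap I}\psi.
\]
By \eqref{eq:alloc}, $0\le W\le\Phi$. Also $W(J^-)+W(J^+)-W(J)=e(J)-w(J)\le|J|$. In the notation of \eqref{eq:partial}, bisecting the members of $\mathcal C$ produces a partition of $I$ that includes $I_1,\dots,I_r$. So $\sum_jW(I_j)\le\Phi(I)+2|I|$. We can rewrite \eqref{eq:partial} as
\[
F[a,y]=\sum_j(\Phi-L)(I_j)+\sum_jW(I_j)+\sum_{J\in\mathcal C}\int_a^yg_J+\sum_{J\supsetneq I}\int_a^yg_J.
\]
The first sum is at most $|I|/3$. The third has modulus at most $4|I|$ by \eqref{eq:chop}, and the fourth at most $\Phi(I)$ by \eqref{eq:alloc}. Thus (B) holds with $C=7$.

By Lemma~\ref{lem:sum}, $\psi+\sum_Jb_J$ is a complex derivative. Its modulus is $\psi$ everywhere, so its real and imaginary parts satisfy (i).
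\end{proof}

\section{Products of derivatives and ill-founded trees}

A \emph{tree} is a nonempty set $T\subseteq\NN^{<\NN}$ closed under initial segments. It is \emph{ill-founded} if it has an infinite branch. The ill-founded trees do not form a coanalytic subset of the compact space of all trees \cite[Section 27.A]{Kechris}. So Theorem~\ref{thm:complex} is a consequence of the following.

\begin{theorem}\label{thm:tree}
There is a continuous map that takes each tree $T$ to a sequence in $C[0,1]^\NN$ converging pointwise to a function $\varphi_T\colon[0,1]\to[1,4]$, such that the following are equivalent.
\begin{itemize}
\item[(i)] $T$ is ill-founded.
\item[(ii)] $\varphi_T$ is a product of two positive derivatives.
\item[(iii)] $\varphi_T$ is a product of finitely many derivatives.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Construction.} We define a family of \emph{cells} that does not depend on $T$. Each cell $C$ has a \emph{label} $s_C\in\NN^{<\NN}$, of length $k_C$, and children $C_j$ indexed by the nonzero integers. The initial cell has depth $0$ and the empty label. Suppose that $C$ has depth $\ell$. Its children have depth $\ell+1$. The label of $C_1$ is $s_C$ followed by $\ell$. For $j\ne1$, the label of $C_j$ is $s_C{\upharpoonright}i$, where $0\le i\le k_C$ and $i\equiv j\pmod{k_C+1}$. Fix numbers $0<\eta_C\le2^{-k_C-5}$ with $\sum_C\eta_C<\infty$.

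We realize the cells as intervals, starting with $[0,1]$. Suppose that $C=[x_C-4\tau,x_C+4\tau]$. Let $H_C=[x_C+2\tau,x_C+4\tau]$, and let $h_C$ be the tent function of height $2^{-k_C}$ with base $H_C$. Thus $\int h_C=2^{-k_C}|C|/8$. Let $U(C_j)$ be the closed interval with endpoints $x_C+\tau/j$ and $x_C+\tau/(j+\operatorname{sgn}j)$. The cell $C_j$ is concentric with $U(C_j)$, and its length is determined by
\begin{equation}\label{eq:tent}
\int h_{C_j}=\eta_C|U(C_j)|.
\end{equation}
The bound on $\eta_C$ ensures that $|C_j|\le|U(C_j)|/2$. So two cells are disjoint unless one descends from the other. The intervals $H_C$ are pairwise disjoint, and contain none of the centers.

Call $C$ \emph{active} for $T$ if no $t\in T$ of length $k_C$ satisfies $t(i)\le s_C(i)$ for all $i<k_C$. Let $v_C=\eta_C/(k_C+1)$, and put
\[
g_T=\sum_Ch_C+\sum_{C\text{ active}}v_C1_{\{x_C\}},\qquad\varphi_T=(2-g_T)^2.
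\]
Then $0\le g_T\le1$. To obtain the $m$-th continuous approximation, keep only the first $m$ cells of a fixed enumeration, and replace $1_{\{x_C\}}$ by $\max(0,1-m|x-x_C|)$. These approximations converge pointwise because $\sum_Cv_C<\infty$. They depend continuously on $T$, because the activity of a cell depends on only finitely much of $T$.

\smallskip\noindent
(i)$\Rightarrow$(ii): Let $\xi$ be a branch of $T$. For each active $C$ choose $i(C)<k_C$ such that $s_C(i(C))<\xi(i(C))$. Call the children of $C$ with label $s_C{\upharpoonright}i(C)$ \emph{selected}. Let $u_C$ be the sum of their tents and $v_C1_{\{x_C\}}$. It is continuous except at $x_C$. The union of the intervals $U(C_j)$, for $j$ in one residue class modulo $k_C+1$, has density $1/(k_C+1)$ on both sides of $x_C$. So by \eqref{eq:tent}, $u_C$ is a derivative.

\begin{claim}
For each $i$, the function $u^i=\sum_{i(C)=i}u_C$ is a derivative.
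\end{claim}

Suppose that $C'$ has a label of length $i$ and depth at least $\xi(i)$. By induction, each cell $C\subseteq C'$ with $k_C>i$ has $s_C(i)\ge\xi(i)$. So no cell $C\subseteq C'$ has $i(C)=i$. Thus a chain of cells contains only finitely many selected cells with labels of length $i$.

Fix $x$. The cells $C'$ with $x\in\operatorname{int}U(C')$ form a chain. Hence, for all but finitely many $C$ with $i(C)=i$, the point $x$ is not interior to $U(C_j)$ for any selected child $C_j$. If the segment from $x$ to $y$ meets such a child, then it covers at least a quarter of $U(C_j)$. So \eqref{eq:tent} gives $|\int_x^yu_C|\le4\eta_C|y-x|$ for these $C$ and all $y$. By dominated convergence, the primitive of $u^i$ can be differentiated term by term at $x$. This proves the claim.

We have $0\le u^i\le2^{-i}$. So $u=\sum_iu^i$ is a derivative, and $0\le u\le g_T\le1$. The difference $h=g_T-u$ is a sum of tents, so it is lower semicontinuous, with $0\le h\le1$. By Fact~\ref{fact:usc},
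\[
2-g_T=(1-u)+(1-h)
\]
is the derivative of a superadditive interval function. Now apply Theorem~\ref{thm:prod}.

\smallskip\noindent
(ii)$\Rightarrow$(iii) is trivial.

\smallskip\noindent
(iii)$\Rightarrow$(i): Suppose there are $n\ge2$ factors, and let $\gamma=2/n$. By Corollary~\ref{cor:nozero}, $(2-g_T)^\gamma$ is the derivative of a superadditive $\Phi$. Then $\Psi(I)=2^\gamma|I|-\Phi(I)$ is subadditive, with derivative $G=2^\gamma-(2-g_T)^\gamma$. With $c=\gamma/2$ we have $cg_T\le G\le g_T$. By \eqref{eq:fatou}, $\Psi(I)\le\int_Ig_T$ for every interval $I$. Call a cell $C$ \emph{heavy} if
\[
\Psi(H_C)>c\,2^{-k_C-2}\int h_C.
\]

\begin{claim}\label{cl:chain}
There is no infinite chain of heavy cells with the same label.
\end{claim}

The common point $x$ of such a chain would satisfy $g_T(x)=0$, and hence $G(x)=0$. Since $|H_C|=|C|/4$, condition \eqref{eq:der} would give $\Psi(H_C)/|H_C|\to0$ along the chain. But this ratio exceeds the constant $c\,2^{-2k_C-3}$.

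\begin{claim}\label{cl:active}
Every active cell $C$ has a heavy child whose label is an initial segment of $s_C$.
\end{claim}

Suppose not. By \eqref{eq:tent} and the convergence of $\sum\eta_{C'}$, as $j\to\infty$ we have
\[
\int_{U(C_j)\setminus H_{C_j}}g_T\le\sum_{C'\subseteq C_j}\eta_{C'}|C'|=o(|U(C_j)|).
\]
So by subadditivity, if $j\ge2$ and $C_j$ has label $s_C{\upharpoonright}i$, then
\[
\Psi(U(C_j))\le\bigl(c\,2^{-i-2}\eta_C+o(1)\bigr)|U(C_j)|.
\]
Let $A_m=[x_C,x_C+\tau/m]$. For $m'>m$ we have $\Psi(A_m)\le\Psi(A_{m'})+\sum_{m\le j<m'}\Psi(U(C_j))$, and $\Psi(A_{m'})\to0$ as $m'\to\infty$. Therefore
\[
G(x_C)=\lim_m\frac{\Psi(A_m)}{|A_m|}\le\sum_{i=0}^{k_C}c\,2^{-i-2}\frac{\eta_C}{k_C+1}\le\frac{cv_C}2.
\]
This contradicts $G(x_C)\ge cg_T(x_C)=cv_C$, and the claim follows.

Call a cell \emph{final} if no heavy cell strictly inside it has the same label. By Claim~\ref{cl:chain}, each cell contains a final cell with the same label. Let $C^0$ be a final cell with the empty label. Given $C^k$, let $C^{k+1}$ be a final cell that lies in the child $(C^k)_1$ and has the label of that child. The labels of the $C^k$ are then the initial segments $\sigma{\upharpoonright}k$ of one sequence $\sigma\in\NN^\NN$.

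A child of $C^k$ lies strictly inside each of $C^0,\dots,C^k$. So it is not heavy if its label is an initial segment of $\sigma{\upharpoonright}k$. By Claim~\ref{cl:active}, no $C^k$ is active. Hence the finitely branching tree $\{t\in T:t(i)\le\sigma(i)\text{ for all }i<|t|\}$ is infinite. By K\"onig's lemma, $T$ has a branch.
\end{proof}

\begin{cor}
Some uniform limit of products of two derivatives, all with values in $[1,4]$, is not a product of finitely many derivatives.
\end{cor}

\begin{proof}
The map $T\mapsto\varphi_T$ is continuous for the uniform norm, because $\sum_Cv_C<\infty$. The trees generated by the single branches $(m,0,0,\dots)$ converge to the well-founded tree $\{\emptyset\}$.
\end{proof}

\section{Discussion and open problems}

\noindent
1. Theorems~\ref{thm:prod} and~\ref{thm:squares} also hold on $\RR$. The perturbations vanish at the endpoints of $[0,1]$, so the derivatives constructed on consecutive unit intervals agree at the integers.

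\smallskip\noindent
2. The passage from $\Phi(I)$ to $2|I|-\Phi(I)$ exchanges superadditivity and subadditivity. Thus, for $0\le g\le1$, the function $g^2$ is a sum of two squares of derivatives if and only if $(2-g)^2$ is a product of two derivatives. Applied to $g_T$, this shows that the sums of two squares of derivatives do not form a coanalytic class either.

\smallskip\noindent
3. If $\varphi$ has zeros, the factors may change sign there, and the geometric mean of their increments need no longer be superadditive. Corollary~\ref{cor:nozero} still applies on each closed interval without zeros. It remains open to find a usable criterion that also accounts for cancellation across the zero set. By Theorem~\ref{thm:complex}, such a criterion cannot be coanalytic.

\end{document}
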